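\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\hq}{\widehat q}
\newcommand{\hw}{\widehat w}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\htau}{\widehat\tau}
\newcommand{\tg}{\widetilde g}
\newcommand{\bZ}{\bar Z}
\newcommand{\qC}{q^{\mathrm C}}
\newcommand{\qM}{q^{\mathrm{MV}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sign}{\operatorname{sign}}

\title{\Large\textbf{When is calibration weighting doubly robust?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibration weighting, or entropy balancing, generalizes a randomized controlled trial (RCT) by matching its covariate moments to those of an observational study (OS). It is widely held to be doubly robust. We show that this is false in general: with one log-normal covariate, a correct linear outcome model and arbitrarily weak selection, the estimator has a random limit. We then determine exactly when the property holds. For covariates and outcomes with finite moments of all orders, it depends on a single index $\kappa\in[1,2]$ of the covariate distributions. The estimator is doubly robust if and only if $\kappa>1$, and its rate exponent is $1-1/\kappa$. We also prove that no weights computed from the trial covariates and the target moments alone are root-$n$ doubly robust. Individual OS records remove this obstruction. We use them to certify the weights, and obtain an estimator that is asymptotically normal under either working model and locally efficient after augmentation. It needs no exponential moments, no bound on the covariates and no known overlap constant.
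\end{abstract}

\section{Introduction}

Patients who enter a randomized controlled trial (RCT) seldom resemble the population in which the treatment will be used. When an observational study (OS) represents that population, the trial can be reweighted to match it. \citet{lee} do so by calibration weighting (CW). Among all weights that reproduce the OS means of chosen covariate functions $g(X)$, they take those of maximum entropy. The same construction is called raking in survey sampling \citep{ds}, entropy balancing in causal inference \citep{hain}, and matching-adjusted indirect comparison in health technology assessment \citep{sig}. Calibrated logistic propensity scores solve the same equation \citep{graham,tan}.

The method is valued for two properties. Its weights are thought to be stable. The estimator is also thought to be \emph{doubly robust}, that is, consistent if either the sampling score is loglinear in $g$ or the outcome model is linear in $g$. \citet[Theorem 1]{zp} state double robustness assuming only ignorability, overlap, a finite mean for $g(X)$ and a finite outcome variance. \citet[Theorem 1]{lee} state it for trial generalization, and their proof appeals to unspecified regularity conditions for M-estimators. Under the linear model, the argument is that exact balance removes the bias. This leaves the variance uncontrolled. When the sampling model is wrong, the fitted weights do not estimate the true weights, and overlap says little about them.

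We determine when the two properties hold. We define an index $\kappa$ from the trial covariate distribution and the target means, and show that the CW estimator and its augmented version are doubly robust if and only if $\kappa>1$. The exact exponent of their convergence rate is $1-1/\kappa$ (Theorem \ref{th:main}). We also find the limit of the design effect, which gives a necessary and sufficient condition for the root-$n$ rate (Theorem \ref{th:deff}). The failures occur in ordinary settings with nearly perfect overlap. Examples are calibrating the mean of a log-normal covariate, the mean and variance of a gamma covariate, or a cubic power series in normal covariates. The first of these contradicts the theorem of Zhao and Percival as stated.

The main difficulty is necessity. We assume no moment generating function and no regularity of the tails, so neither a Taylor expansion nor extreme value theory is available. We instead show that if the weights are polynomially small, the Lagrange multiplier barely changes when the sample is halved. Iterating over dyadic sample sizes forces the population calibration equation to have a solution.

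Changing the calibration distance cannot repair the problem. No weighting rule that sees only the trial covariates and the target means is both consistent under the sampling model and root-$n$ consistent under the outcome model (Theorem \ref{th:imposs}). With individual OS records, one additional average certifies whether the variability of the weights is warranted by the actual selection. This yields nonnegative, exactly balancing weights that are root-$n$ doubly robust under low-order moment conditions (Theorem \ref{th:cert}). All proofs are in the supplementary material.

\section{Basic Setup}

\subsection{Notation and data}

The RCT consists of $n$ independent copies of $(X,A,Y)$, with covariates $X\sim P$, a binary treatment $A$, and potential outcomes $Y(0),Y(1)$. The OS is an independent random sample of $m$ covariate vectors from the target distribution $Q$. We write $Pf=\int f\,dP$, use $P_n$ and $Q_m$ for the two sample averages, and use $E$ for expectation over a trial observation. The conditional average treatment effect is $\tau(X)=E\{Y(1)-Y(0)\mid X\}$, and the estimand is $\tau_0=Q\tau$.

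Fix a $K$-vector $g$ of calibration functions. Put
\[
\mu=Qg,\qquad \tg=Q_mg,\qquad Z=g(X)-\mu,\qquad \bZ=(1,Z^\top)^\top .
\]
For weights $q=(q_1,\dots,q_n)$, let $\|q\|^2=\sum_iq_i^2$. Then $n\|q\|^2$ is the design effect and $\|q\|^{-2}$ is the effective sample size. Limits of random quantities are in probability unless stated otherwise.

\subsection{Assumptions and working models}

\begin{assumption}[Identification]\label{a:id}
$Y=Y(A)$; $A$ is independent of $\{X,Y(0),Y(1)\}$, with known $\pi_A=\Pr(A=1)\in(0,1)$; $\tau(X)$ is the same in the trial and the target population; and $Q$ has a density $w$ with respect to $P$.
\end{assumption}

\begin{assumption}[Moments and sample sizes]\label{a:mom}
$P|g|^4<\infty$; $\Sigma=Q(ZZ^\top)$ is finite and nonsingular; and $n/m\to\omega\in[0,\infty)$.
\end{assumption}

Both assumptions are in force throughout. The true weight $w$ is proportional to the inverse of the sampling score, the probability of trial participation given $X$. The two working models are
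\[
\text{Model O: }\ \tau(X)=\tau_0+\gamma^\top Z\ \text{ for some }\gamma;
\qquad
\text{Model S: }\ \log w\ \text{ is affine in }g.
\]

\subsection{Calibration weighting estimators}

The CW weights $\hq$ minimize $\sum_iq_i\log q_i$ subject to
\begin{equation}\label{eq:bal}
q_i\ge0,\qquad \sum_iq_i=1,\qquad \sum_iq_ig(X_i)=\tg .
\end{equation}
With probability tending to one, they exist and have the form $\hq_i=\hw(X_i)/n$, where $\hw=\exp(\hl^\top g)/P_n\exp(\hl^\top g)$. Their definition otherwise is immaterial. Let
\[
U=\frac{AY}{\pi_A}-\frac{(1-A)Y}{1-\pi_A},\qquad \htau(q)=\sum_iq_iU_i .
\]
The CW estimator is $\htau(\hq)$.

For augmentation, let $\widehat\mu_0$ and $\widehat\mu_1$ be the least squares fits of $Y$ on $(1,g)$ in the two arms, and write $\widehat\beta^\top\bZ=\widehat\mu_1/\pi_A+\widehat\mu_0/(1-\pi_A)$. By \eqref{eq:bal}, the augmented CW (ACW) estimator of \citet{lee} equals $\htau^{\mathrm A}(\hq)$, where
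\[
\htau^{\mathrm A}(q)=\sum_iq_i\{U_i-(A_i-\pi_A)\widehat\beta^\top\bZ_i\}.
\]
Let $\beta$ be the population version of $\widehat\beta$ and let $U^\beta=U-(A-\pi_A)\beta^\top\bZ$. Both $U$ and $U^\beta$ have conditional mean $\tau(X)$.

\section{Exact Conditions for Double Robustness}

\subsection{Consistency and rate}

The population version of the calibration equation is
\begin{equation}\label{eq:pop}
P(Ze^{\lambda^\top Z})=0,\qquad P\{(1+|Z|)e^{\lambda^\top Z}\}<\infty .
\end{equation}
The function $L(\lambda)=Pe^{\lambda^\top Z}$, which may take the value $+\infty$, always has a unique minimizer $\lambda^*$ (Lemma \ref{lm:basic}). This is the only possible solution of \eqref{eq:pop}, but it need not be a solution. Let $w^*=e^{\lambda^{*\top}Z}/L(\lambda^*)$. If \eqref{eq:pop} is solvable, define
\[
\kappa=\sup\{r\in[1,2]:P(w^*)^r<\infty\},\qquad D^*=P(w^*)^2 .
\]
Otherwise set $\kappa=1$ and $D^*=\infty$. These quantities depend on $Q$ only through $\mu$. Under Model S, \eqref{eq:pop} is solvable and $w^*=w$.

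Call an outcome law \emph{admissible} if $Y(0)$ and $Y(1)$ have finite moments of all orders in the trial. An estimator is \emph{doubly robust at} $(P,Q)$ if it is consistent for every admissible outcome law whenever Model O or Model S holds.

\begin{theorem}[Exact condition for double robustness]\label{th:main}
Suppose that $P|g|^k<\infty$ for all $k$, and let $\htau$ be the CW or the ACW estimator. Then $\htau$ is doubly robust at $(P,Q)$ if and only if $\kappa>1$. More precisely:
\begin{enumerate}
\item[(i)] If $\kappa>1$, the outcome law is admissible, and Model O or Model S holds, then $\htau-\tau_0=o_p(n^{-a})$ for every $a<1-1/\kappa$.
\item[(ii)] If $\kappa=1$, then $\htau$ is inconsistent for some admissible outcome law with $Y(0)=Y(1)$.
\item[(iii)] If $Y(0)=Y(1)$ is a fair random sign independent of $X$, then $\htau-\tau_0$ is not $O_p(n^{-a})$ for any $a>1-1/\kappa$.
\end{enumerate}
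\end{theorem}

In (ii) and (iii) the treatment has no effect, so Model O is correct. The protection given by a correct outcome model therefore depends on the sampling model after all. Some loglinear population must have the target's moments, and its weights must have a finite moment of order above one. Otherwise the estimator has no polynomial rate, even for a binary outcome that is pure noise.

The next result needs only Assumptions \ref{a:id} and \ref{a:mom}.

\begin{theorem}[Limit of the design effect]\label{th:deff}
The design effect satisfies $n\|\hq\|^2\to D^*\in[1,\infty]$. In all cases, $\|\hq\|=O_p(1/\log n)$.
\end{theorem}

Under Model O with bounded $\var(U\mid X)$, the error of the CW estimator is $O_p(\|\hq\|)$, and this order is attained by the random sign outcome. For this class of outcomes the estimator is thus always consistent, and it is root-$n$ consistent throughout the class if and only if $D^*<\infty$.

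\subsection{Examples}

We first exhibit a failure with an explicit limit.

\begin{proposition}[A random limit]\label{pr:logn}
Let $\log X$ be standard normal under $P$, let $g(X)=X$ and $\pi_A=1/2$, and suppose that $\Delta=QX-PX>0$. Let $Y(0)=Y(1)=\eta X+e$, where $(\eta,e)$ is independent of $X$ and has finite moments of all orders. Then $\tau_0=0$ and, in distribution,
\[
\htau(\hq)\to2\Delta(2A-1)\eta,\qquad
\htau^{\mathrm A}(\hq)\to2\Delta(2A-1)(\eta-E\eta),
\]
\[
\sum_i\hq_iY_i-(\mu E\eta+Ee)\to\Delta(\eta-E\eta).
\]
\end{proposition}

The proof shows that the whole adjustment $\Delta$ is carried by the patient with the largest covariate. One may take $w(x)=1+\epsilon\sign(x-1)$ for any $\epsilon\in(0,1)$. With $\eta=1$ the outcome follows a homoscedastic linear model, and the CW estimator converges to $\pm2\Delta$ with equal probabilities.

Theorem 1 of \citet{zp} asserts that the entropy balanced control mean is consistent under a linear outcome model and the assumptions listed in the Introduction. Take controls from $P$ and treated units from $Q$ with equal probabilities, and let $\eta$ be nondegenerate. All their assumptions hold, and the propensity score can be uniformly as close to $1/2$ as desired. The third limit contradicts their conclusion.

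\begin{proposition}[The index for common bases]\label{pr:index}
\leavevmode
\begin{enumerate}
\item[(a)] Let $g(X)=X$ be scalar, with $Pe^{tX}=\infty$ for all $t>0$. If $QX>PX$, then $\kappa=1$.
\item[(b)] Let $P$ be a gamma distribution and $g(X)=(X,X^2)^\top$. If the coefficient of variation of $X$ is larger under $Q$ than under $P$, then $\kappa=1$.
\item[(c)] Let $P$ be multivariate normal and let $g$ consist of all monomials of degree one or two. Then $1-1/\kappa=\min(1/2,1/\nu)$, where $\nu$ is the largest eigenvalue of $\var_P(X)^{-1}\var_Q(X)$.
\item[(d)] Let $P$ be multivariate normal and let $g$ consist of all monomials of degree one to three. Then $\kappa=1$ unless all third central moments of $Q$ vanish.
\end{enumerate}
\end{proposition}

Each case is compatible with $w$ bounded away from zero and infinity. In (a), (b) and (d), $w$ can be uniformly close to one. The configurations are not unusual. In the lung cancer application of \citet{lee}, tumor size has coefficient of variation $0.45$ in the trial and $0.62$ in the OS, and its variance ratio is $2.1$. These summaries do not determine the tails, so they only illustrate the conditions in (b) and (c).

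If $g$ is bounded, then $\kappa=2$ and $D^*<\infty$. The instability can then reappear in the constant.

\begin{proposition}[Binary covariates]\label{pr:bin}
There are pairs $(P,Q)$ on $\{-1,1\}^K$, with $g(X)=X$, such that as $K\to\infty$ the eigenvalues of $\var_P(X)$ tend to one, $1/3\le w\le3/2$, and $D^*\ge cK^{-1}\exp(K^{1/2}/4)$ for a constant $c>0$.
\end{proposition}

\section{Root-$n$ Doubly Robust Calibration}

\subsection{Target moments are not enough}

A \emph{moment-based rule} is any sequence of measurable maps from $(X_1,\dots,X_n)$ and the exact target mean $\mu$ to real weights $q$. The weights need not be nonnegative or balanced. This covers all calibration distances, and all outcome-free forms of trimming, penalization and approximate balance that use only $\mu$.

\begin{theorem}[Impossibility for moment-based weights]\label{th:imposs}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:pop} is solvable, and let $dQ^*=w^*dP$. If a moment-based rule makes $\htau(q)$ consistent for all bounded outcomes at $(P,Q^*)$, then at $(P,Q)$ we have $\Pr(n\|q\|^2>D)\to1$ for every $D<D^*$.
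\item[(ii)] Let $g(x)=x$ on the real line. No moment-based rule has both of the following properties for all bounded outcomes:
\begin{enumerate}
\item[(a)] $\htau(q)$ is consistent whenever Model S holds and $P$ has compact support;
\item[(b)] $\htau(q)-\tau_0=O_p(n^{-1/2})$ whenever Model O holds, $P$ has finite moments of all orders, and $1/2\le w\le3/2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The means cannot distinguish the actual target $Q$ from the loglinear target $Q^*$. A doubly robust rule must therefore pay the design effect of $Q^*$, however mild the actual selection is. Part (ii) shows that the obstruction remains if the sampling model is restricted to bounded covariates.

\subsection{Certified calibration weighting estimator}

Individual OS records can distinguish $Q$ from $Q^*$. Choose a function $h\ge1$ as an envelope for the conditional outcome variance, such as $h=1$ or $h=1+|g|^2$. Let $D_0=P(w^2h)$, which measures the variability of the true weights. Compute
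\[
\widehat D=P_n(\hw^2h),\qquad \widetilde D=Q_m\min(\hw h,\,n^{1/5}).
\]
Under Model S, both quantities estimate $D_0$. Without any model, we show that
\begin{equation}\label{eq:cert}
\widetilde D\le(D_0\widehat D)^{1/2}+o_p(1).
\end{equation}
Hence, if $\widehat D$ is not much larger than $\widetilde D$, it is not much larger than the unknown $D_0$.

Fix any $\varepsilon>0$. Let $\psi$ equal one on $[0,1+\varepsilon]$, vanish on $[1+2\varepsilon,\infty)$, and be linear in between. Let $\qM$ minimize $\sum_iq_i^2h(X_i)$ subject to \eqref{eq:bal}. The \emph{certified weights} are
\[
\qC=\widehat\rho\,\hq+(1-\widehat\rho)\,\qM,\qquad \widehat\rho=\psi(\widehat D/\widetilde D).
\]
They satisfy \eqref{eq:bal} and do not use the outcomes.

For variance estimation, let $\widehat\gamma$ be the slope in the least squares fit of $U$ on $(1,g)$ with weights $\widehat\rho\,\hq_i+(1-\widehat\rho)/n$. Let $\widetilde\Sigma$ be the OS sample covariance of $g$, and set
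\[
\widehat V=n\sum_i(\qC_i)^2\big[U_i-\htau(\qC)-\widehat\gamma^\top\{g(X_i)-\tg\}\big]^2
+\frac nm\,\widehat\gamma^\top\widetilde\Sigma\,\widehat\gamma .
\]

\begin{assumption}[Variance envelope]\label{a:var}
$EY^4<\infty$; $\var(U\mid X)\le Ch(X)$ for some unknown constant $C$; and $P\{w^2(|g|^2+\tau^2)\}<\infty$.
\end{assumption}

\begin{theorem}[Root-$n$ double robustness and local efficiency]\label{th:cert}
Suppose that $D_0<\infty$.
\begin{enumerate}
\item[(i)] Whether or not either model holds, there is a function $v\ge0$ such that
\[
\frac1n\sum_i\{n\qC_i-v(X_i)\}^2h(X_i)\to0,\qquad P(v^2h)\le(1+2\varepsilon)^2D_0 .
\]
\item[(ii)] Under Model S, $v=w$ and $\qC=\hq$ with probability tending to one.
\item[(iii)] Suppose that Assumption \ref{a:var} and either Model O or Model S hold. Then $n^{1/2}\{\htau(\qC)-\tau_0\}\to\mathcal N(0,V)$ in distribution and $\widehat V\to V$, where
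\[
V=E\{v(X)^2(U-\tau_0-\gamma^\top Z)^2\}+\omega\,\gamma^\top\Sigma\gamma,\qquad \gamma=\Sigma^{-1}Q(Z\tau).
\]
The same holds for $\htau^{\mathrm A}(\qC)$, with $U^\beta$ in place of $U$ in Assumption \ref{a:var} and in $V$, and with its fitted version in $\widehat V$.
\item[(iv)] If, in addition, Model S holds and both arm means are affine in $g$, the augmented estimator has
\[
V=P\left[w^2\left\{\frac{\var\{Y(1)\mid X\}}{\pi_A}+\frac{\var\{Y(0)\mid X\}}{1-\pi_A}\right\}\right]+\omega\var_Q\{\tau(X)\}.
\]
\end{enumerate}
\end{theorem}

The variance in (iv) is the efficiency bound of \citet[Theorem 2]{lee}, scaled to the trial size. The conditions of Theorem \ref{th:cert} involve the true weights only, and nothing is assumed about $w^*$. When $h$ is comparable to the conditional variance, $D_0<\infty$ says that the first term of the bound is finite. In the setting of Proposition \ref{pr:logn} with bounded $w$, the choice $h=1+X^2$ replaces the random limit by a normal limit at the root-$n$ rate.

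An inadequate envelope does little harm to the rate. By (i), $\|\qC\|=O_p(n^{-1/2})$. Under Model O, the conditional variance of $\htau(\qC)$ is at most $\|\qC\|^2\max_i\var(U_i\mid X_i)$. The error is therefore $o_p(n^{-a})$ for every $a<1/2$ and every admissible outcome law.

\subsection{Related works}

Asymptotic theory for balancing weights commonly assumes bounded basis functions or bounded limiting weights \citep{chan,tan,wz}, as does the sieve theory of \citet{lee}. Those results are not contradicted here. \citet{ks} and \citet{robins} observed that a misspecified propensity model can produce damaging weights. Work on limited overlap studies slow rates caused by heavy-tailed \emph{true} weights \citep{kt,mw}. In our examples the true weights are bounded, and calibration itself creates the heavy tail.

The distribution $w^*dP$ is the generalized I-projection of \citet{csiszar}. It is classical that it can violate the moment constraints; see also \citet{junk} and \citet{leonard}. The closest sample-level results concern empirical likelihood. \citet{schennach} showed that it can lose the root-$n$ rate under misspecification with unbounded moment functions, and proposed exponential tilting as a remedy under exponential moment conditions. \citet{gc} showed that an extreme observation receives an exceptional empirical likelihood weight. To our knowledge, neither a necessary and sufficient condition nor the exact rate was known for entropy weights.

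The weights $\qM$ are a version of those in \citet{ds} and \citet{zub}. Bounding minimum dispersion weights by comparison with the true weights is also central in \citet{hw}. Inequality \eqref{eq:cert} is a sample form of the variational lower bound for the $\chi^2$ divergence \citep{nwj}. We use it to retain the entropy weights when Model S holds and to discard them when they are unstable.

\section{Discussion}

Exact balance and good overlap do not make calibration weighting doubly robust. What matters is the loglinear population that shares the target's moments, and this population may be far from the target or may not exist. When only published means are available, as in indirect comparisons, outcome-free weights must give up either the loglinear guarantee or the root-$n$ rate. With individual records, both can be kept.

Our results are asymptotic, for a fixed basis $g$, and we have not studied finite sample performance. The lower bounds in Theorem \ref{th:main} hold along subsequences of sample sizes, whereas Theorem \ref{th:deff} and Proposition \ref{pr:logn} hold along the full sequence. Theorem \ref{th:imposs} does not cover weights that depend on the outcomes. The certificate controls variance, and does not remove bias when both models are wrong.

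Theorems \ref{th:main} and \ref{th:deff} use the OS only through its independence from the trial and the rate $\tg-\mu=O_p(n^{-1/2})$. They therefore also apply to design-weighted samples with that rate. Extending Theorem \ref{th:cert} to complex designs and to a growing or data-selected basis remains open.

\newpage
\begin{center}\textbf{\Large Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

Section \ref{s:pre} establishes basic properties of the weights. Section \ref{s:main} proves Theorems \ref{th:main} and \ref{th:deff}, Section \ref{s:ex} proves the propositions, and Sections \ref{s:imp} and \ref{s:cert} prove Theorems \ref{th:imposs} and \ref{th:cert}.

\section{Preliminaries}\label{s:pre}

Write $\zeta=\tg-\mu=O_p(n^{-1/2})$, $\iota=(1,0,\dots,0)^\top$ and $M_n=\max_i|\bZ_i|$. If $P|g|^k<\infty$, then $M_n=o_p(n^{1/k})$. We use three standard facts.
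\begin{itemize}
\item[(F1)] If $E\xi=0$ and $E|\xi|^r<\infty$ with $1\le r<2$, then $P_n\xi=o_p(n^{1/r-1})$ (Marcinkiewicz--Zygmund).
\item[(F2)] For independent fair signs $e_i$, $\Pr\{|\sum_ia_ie_i|\ge\frac12(\sum_ia_i^2)^{1/2}\}\ge3/16$ (Paley--Zygmund).
\item[(F3)] If $f$ is bounded and $H$ ranges over the half-spaces in a fixed finite set of features, then $\sup_H|(P_n-P)(f1_H)|=O_p(n^{-1/2})$ \citep[Chapter 2.6]{vw}.
\end{itemize}

If $EY^4<\infty$, least squares gives $\widehat\beta-\beta=O_p(n^{-1/2})$. For weights that depend only on covariates, $\sum_iq_i(A_i-\pi_A)\bZ_i$ has conditional second moment at most $M_n^2\|q\|^2$. Hence
\begin{equation}\label{eq:aug}
\htau^{\mathrm A}(q)=\sum_iq_iU_i^\beta+O_p(n^{-1/2}M_n\|q\|).
\end{equation}

Define
\[
F_n(\lambda)=\log P_ne^{\lambda^\top Z},\qquad q_i(\lambda)=n^{-1}\exp\{\lambda^\top Z_i-F_n(\lambda)\}.
\]
The gradient and Hessian of $F_n$ are the mean and covariance of the $Z_i$ under $q(\lambda)$. Thus $\hq=q(\hl)$ with $\nabla F_n(\hl)=\zeta$. For all $\lambda$ and $\lambda'$,
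\begin{equation}\label{eq:ratio}
\max_i|\log\{q_i(\lambda)/q_i(\lambda')\}|\le2M_n|\lambda-\lambda'|.
\end{equation}

\begin{lemma}\label{lm:basic}
\leavevmode
\begin{enumerate}
\item[(a)] $L$ has a unique minimizer $\lambda^*$, and any solution of \eqref{eq:pop} equals $\lambda^*$.
\item[(b)] There are constants $c,C>0$ and permutation invariant events $\mathcal E_n$, determined by $X_1,\dots,X_n$, with $\Pr(\mathcal E_n)\to1$ and the following property. On $\mathcal E_n$, for $|t|\le c$, the equation $\nabla F_n(\lambda)=t$ has exactly one solution $\lambda_n(t)$. It is $C$-Lipschitz in $t$ and satisfies $|\lambda_n(t)|\le C$ and $|F_n\{\lambda_n(t)\}|\le C$.
\item[(c)] If $t_n\to0$, then $\lambda_n(t_n)\to\lambda^*$ and $F_n\{\lambda_n(t_n)\}\to\log L(\lambda^*)$. In particular, $\hw\to w^*$ uniformly on $\{|Z|\le T\}$ for each $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $u$, the variable $u^\top Z$ has mean zero and positive variance under $Q$. Since $Q\ll P$, we have $P(u^\top Z>0)>0$. The open sets $\{u:P(u^\top Z>b,|Z|<1/b)>2b\}$ increase to the unit sphere as $b\downarrow0$. By compactness, one of them is the whole sphere. Fix this $b$.

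(a) We have $L(\lambda)\ge be^{b|\lambda|}$ and $L(0)=1$. Also, $L$ is lower semicontinuous by Fatou's lemma, and strictly convex where finite. So it has a unique minimizer. If $\lambda$ solves \eqref{eq:pop}, Jensen's inequality under the tilt of $P$ by $\lambda$ gives $L(\lambda')\ge L(\lambda)$ for all $\lambda'$.

(b) Let $\mathcal E_n$ be the event that $P_n(u^\top Z>b,|Z|<1/b)\ge b$ for all unit $u$. Its probability tends to one by (F3). On $\mathcal E_n$, the function $F_n$ is strictly convex and $F_n(\lambda)\ge b|\lambda|+\log b$. For $|t|\le c=b/2$, the function $F_n(\lambda)-\lambda^\top t$ therefore has a unique minimizer, and its minimum is at most $F_n(0)=0$. The minimizer lies in the convex set
\[
\mathcal C=\{\lambda:|\lambda|\le R,\ F_n(\lambda)\le\log(1/b)\},\qquad R=2b^{-1}\log(1/b).
\]
For $\lambda\in\mathcal C$, we have $nq_i(\lambda)\ge be^{-R/b}$ whenever $|Z_i|<1/b$. Thus $q(\lambda)$ gives mass at least $b^2e^{-R/b}$ to each of $\{u^\top Z>b\}$ and $\{u^\top Z<-b\}$. The Hessian of $F_n$ is then at least $b^4e^{-R/b}$ times the identity on $\mathcal C$, which gives the Lipschitz bound.

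(c) Put $\lambda'=\lambda_n(t_n)$. By minimality and the law of large numbers,
\[
F_n(\lambda')\le F_n(\lambda^*)+(\lambda'-\lambda^*)^\top t_n=\log L(\lambda^*)+o_p(1).
\]
Let $L_T(\lambda)=P(e^{\lambda^\top Z}1\{|Z|\le T\})$. The uniform law of large numbers on $\{|\lambda|\le R\}$ gives $e^{F_n(\lambda')}\ge L_T(\lambda')-o_p(1)$. The continuous functions $L_T$ increase to $L$, so their minima over any compact set increase to the minimum of $L$ over that set. Apply this to the ball $\{|\lambda|\le R\}$ with a neighborhood of $\lambda^*$ removed, to obtain $\lambda'\to\lambda^*$. Apply it to the whole ball to obtain the second limit.
\end{proof}

Suppose that \eqref{eq:pop} is solvable. Then $t_n^*=\nabla F_n(\lambda^*)=P_n(w^*Z)/P_nw^*\to0$. By (b), $|\hl-\lambda^*|\le C|\zeta-t_n^*|$ with probability tending to one. Since $nq_i(\lambda^*)=w^*(X_i)/P_nw^*$, inequality \eqref{eq:ratio} yields
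\begin{equation}\label{eq:unif}
\max_i\left|\log\frac{\hw(X_i)}{w^*(X_i)}\right|=O_p\Big[M_n\big\{|P_n(w^*\bZ)-\iota|+n^{-1/2}\big\}\Big].
\end{equation}

\section{Proofs of Theorems \ref{th:main} and \ref{th:deff}}\label{s:main}

\subsection{Small weights force a population solution}

\begin{lemma}\label{lm:half}
Suppose that $P|g|^k<\infty$ for all $k$, and let $0<a\le1/2$. If $\liminf_n\Pr(\|\hq\|\le n^{-a})>2/3$, then $\kappa\ge1/(1-a)$.
\end{lemma}

\begin{proof}
Let $\lambda_n=\lambda_n(0)$ on $\mathcal E_n$ and $\lambda_n=0$ otherwise. By Lemma \ref{lm:basic}(b), $\hl-\lambda_n=O_p(n^{-1/2})$. By \eqref{eq:ratio}, the events
\[
\mathcal G_n=\mathcal E_n\cap\{\|q(\lambda_n)\|\le2n^{-a},\ M_n\le n^{a/4}\}
\]
satisfy $\liminf_n\Pr(\mathcal G_n)>2/3$.

\emph{Step 1: halving.} Take a sample of size $2n$, put $q=q(\lambda_{2n})$, and let
\[
J=\sum_{i=1}^n(q_i\bZ_i-q_{n+i}\bZ_{n+i}).
\]
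Exchanging observations $i$ and $n+i$ preserves the law of the sample and the event $\mathcal G_{2n}$. It changes the sign of the $i$th summand and leaves the others fixed. The cross terms therefore vanish, and
\[
E(|J|^21_{\mathcal G_{2n}})\le2E(\|q\|^2M_{2n}^21_{\mathcal G_{2n}})\le8n^{-3a/2}.
\]
Thus $|J|\le n^{-a/2}$ on $\mathcal G_{2n}$, except on an event of vanishing probability.

On $\mathcal G_{2n}$ we have $\sum_{i\le2n}q_i\bZ_i=\iota$, so the sums over the two halves are $(\iota\pm J)/2$. If $|J|\le1/2$, the gradient of either half's criterion $F_n$ at $\lambda_{2n}$ has norm at most $2|J|$. Let $\lambda_n$ and $\lambda_n'$ be the multipliers computed from the two halves. By Lemma \ref{lm:basic}(b), for all large $n$,
\begin{equation}\label{eq:halves}
\Pr\big(|\lambda_n-\lambda_{2n}|\le\epsilon_n,\ |\lambda_n'-\lambda_{2n}|\le\epsilon_n\big)>2/3,\qquad \epsilon_n=2Cn^{-a/2}.
\end{equation}

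\emph{Step 2: a rate for the multiplier.} The variables $\lambda_n$ and $\lambda_n'$ are independent. By \eqref{eq:halves} and Fubini's theorem, there is a nonrandom $\ell_n$ with
\begin{equation}\label{eq:centre}
\Pr(|\lambda_n-\ell_n|\le2\epsilon_n)>2/3 .
\end{equation}
Three events of probability above $2/3$ have a common point. Using \eqref{eq:halves}, and \eqref{eq:centre} at $n$ and $2n$, we obtain $|\ell_n-\ell_{2n}|\le5\epsilon_n$ for all large $n$. Lemma \ref{lm:basic}(c) implies $\ell_n\to\lambda^*$. Summing over $n,2n,4n,\dots$ gives $|\ell_n-\lambda^*|=O(n^{-a/2})$.

\emph{Step 3: conclusion.} For large $n$, the event $\mathcal G_n$ and the event in \eqref{eq:centre} both occur with probability above $1/3$. On their intersection, \eqref{eq:ratio} gives $q_i(\lambda_n)=q_i(\lambda^*)\{1+O(n^{-a/4})\}$ uniformly in $i$. Also, $\sum_iq_i(\lambda_n)Z_i=0$ and $P_nw^*\to1$. Hence, for all large $n$, with probability at least $1/4$,
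\[
\max_iw^*(X_i)\le3n^{1-a},\qquad |P_n(w^*Z)|\le O(n^{-a/4})\,P_n(w^*|Z|).
\]
The first inequality implies $P(w^*>3n^{1-a})\le n^{-1}\log4$ for all large $n$. So $P(w^*)^r<\infty$ for every $r<1/(1-a)$, and $P(w^*|Z|)<\infty$ by H\"older's inequality. The second inequality and the law of large numbers then give $P(w^*Z)=0$. Thus \eqref{eq:pop} is solvable and $\kappa\ge1/(1-a)$.
\end{proof}

Since $\|\hq\|\ge n^{-1/2}$ always holds, Lemma \ref{lm:half} implies
\begin{equation}\label{eq:large}
\limsup_n\Pr(\|\hq\|>n^{-a})\ge1/3\qquad\text{for every }a>1-1/\kappa .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

\emph{Part (i).} Choose $r\in(1,\kappa)$ with $a<1-1/r$. If $\xi$ has finite moments of all orders, then $E|w^*\xi|^r<\infty$ by H\"older's inequality. By (F1) and \eqref{eq:unif}, $\max_i|\hw(X_i)/w^*(X_i)-1|=o_p(n^{-a})$. If also $E(w^*\xi)=0$, then
\[
\sum_i\hq_i\xi_i=P_n(w^*\xi)+o_p(n^{-a})P_n(w^*|\xi|)=o_p(n^{-a}).
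\]
Under Model S, take $\xi=U-\tau_0$. Under Model O, take $\xi=U-\tau(X)$ and use
\begin{equation}\label{eq:O}
\htau(q)-\tau_0=\gamma^\top\zeta+\sum_iq_i\{U_i-\tau(X_i)\},
\end{equation}
which holds for all weights satisfying \eqref{eq:bal}. For the ACW estimator, replace $U$ by $U^\beta$ and use \eqref{eq:aug}.

\emph{Part (iii).} Given the covariates and treatments, the $U_i$ have independent fair signs, and $|U_i|\ge1$. By (F2), $|\htau(\hq)|\ge\|\hq\|/2$ with conditional probability at least $3/16$. Apply \eqref{eq:large} with an exponent strictly between $1-1/\kappa$ and $a$. Here $\beta=0$, so by \eqref{eq:aug} the ACW estimator differs from the CW estimator by $o_p(\|\hq\|)$.

\emph{Part (ii).} We locate the largest weight in a nonrandom set of small probability, and increase the outcome variance on that set.

Fix $0<\epsilon<1/(2K+8)$. Let $\mathcal N$ be an $n^{-\epsilon}$-net of $\{|\lambda|\le C\}$ with $O(n^{K\epsilon})$ points. Define
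\[
H_\lambda=\big\{x:\lambda^\top\{g(x)-\mu\}\ge(1-3\epsilon)\log n\big\},
\]
and let $B_{n,\epsilon}$ be the union of those $H_\lambda$, $\lambda\in\mathcal N$, with $P(H_\lambda)\le2n^{4\epsilon-1}$. Then $P(B_{n,\epsilon})=O(n^{(K+4)\epsilon-1})$, which is at most $n^{-1/2}$ for large $n$. By the Chernoff and union bounds, with probability tending to one, every other $H_\lambda$ with $\lambda\in\mathcal N$ contains more than $n^{4\epsilon}$ trial observations.

Let $\lambda\in\mathcal N$ be nearest to $\hl$. With probability tending to one, $M_n\le n^\epsilon$ and
\[
|\lambda^\top Z_i-\log(n\hq_i)|\le C+1\le\epsilon\log n\quad\text{for all }i.
\]
Every observation in $H_\lambda$ then has weight at least $n^{-4\epsilon}$, so there are at most $n^{4\epsilon}$ of them. Hence $H_\lambda\subset B_{n,\epsilon}$. If $\|\hq\|>n^{-\epsilon}$, the largest weight is at least $\|\hq\|^2>n^{-2\epsilon}$, and its observation lies in $H_\lambda$.

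Now take $\epsilon=1/j$ for integers $j>2K+8$. Since $\kappa=1$, \eqref{eq:large} provides $n_j\ge2^j$ and sets $B_j$ with $P(B_j)\le n_j^{-1/2}$ and the following property. At sample size $n_j$, with probability at least $1/4$, some $X_i\in B_j$ has $\hq_i>n_j^{-2/j}$. Define
\[
\sigma(x)=1+\sup_jn_j^{2/j}1_{B_j}(x).
\]
For every $k$, we have $P(\sigma-1)^k\le\sum_jn_j^{2k/j-1/2}<\infty$. Let $Y(0)=Y(1)=\sigma(X)e$, where $e$ is an independent fair sign. This law is admissible and has $\tau\equiv0$. By (F2), $\Pr\{|\htau(\hq)|\ge1/2\}\ge3/64$ at each $n_j$. As $\beta=0$, \eqref{eq:aug} shows that the ACW estimator is also inconsistent. \qed

\subsection{Proof of Theorem \ref{th:deff}}

Suppose that $D^*<\infty$. H\"older's inequality gives $P|w^*\bZ|^{4/3}<\infty$, so $P_n(w^*\bZ)-\iota=o_p(n^{-1/4})$ by (F1). Since $M_n=o_p(n^{1/4})$, \eqref{eq:unif} gives
\begin{equation}\label{eq:unif2}
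\max_i|\hw(X_i)/w^*(X_i)-1|\to0 .
\end{equation}
Therefore $n\|\hq\|^2=P_n\hw^2\to D^*$.

Conversely, suppose that $\limsup_n\Pr(P_n\hw^2\le D)>0$ for some finite $D$. On this event, balance and the Cauchy--Schwarz inequality give, for each $T$,
\[
P_n(\hw^21\{|Z|\le T\})\le D,\qquad
|P_n(\hw Z1\{|Z|\le T\})-\zeta|^2\le D\,P_n(|Z|^21\{|Z|>T\}).
\]
By Lemma \ref{lm:basic}(c), every term converges to a constant, and the limits satisfy the same inequalities. Letting $T\to\infty$ gives first $P(w^*)^2\le D$ and then $P(w^*Z)=0$. Hence $D^*\le D$. It follows that $n\|\hq\|^2\to\infty$ if $D^*=\infty$.

Finally, $P_n(\hw\log\hw)=\hl^\top\zeta-F_n(\hl)=O_p(1)$ and $x\log x\ge-1$. The weights that exceed $n^{-1/2}$ therefore have total $O_p(1/\log n)$. The other weights contribute at most $n^{-1/2}$ to $\|\hq\|^2$. \qed

\section{Proofs for the Examples}\label{s:ex}

\subsection{Proof of Proposition \ref{pr:index}}

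(a) We have $L(\lambda)=\infty$ for $\lambda>0$, and $L(\lambda)\ge e^{\lambda PZ}\ge1$ for $\lambda\le0$. Thus $\lambda^*=0$. It does not solve \eqref{eq:pop}, because $PZ<0$.

(b) We have $L(\lambda)=\infty$ if $\lambda_2>0$. Let $P_0$ be the tilt of $P$ by $\lambda^0=(\lambda_1^0,0)^\top$ that has mean $QX$. It is a gamma distribution with the same shape as $P$, so $P_0X^2<QX^2$. For $\lambda_2\le0$, Jensen's inequality under $P_0$ gives
\[
L(\lambda)\ge L(\lambda^0)\exp\{\lambda_2(P_0X^2-QX^2)\}\ge L(\lambda^0).
\]
Thus $\lambda^*=\lambda^0$, which does not match the second moment.

(c) The normal distribution with the mean and covariance of $Q$ is a tilt of $P$ that solves \eqref{eq:pop}. The function $(w^*)^r$ is integrable if and only if $r\var_Q(X)^{-1}-(r-1)\var_P(X)^{-1}$ is positive definite. This is equivalent to $1-1/r<1/\nu$.

(d) A nonzero cubic form is positive on an open cone, so $L(\lambda)<\infty$ forces all cubic coefficients to vanish. A solution of \eqref{eq:pop} would give a normal distribution with the same moments as $Q$ up to degree three. \qed

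\subsection{Proof of Proposition \ref{pr:logn}}

The inequalities below hold with probability tending to one. As shown above, $\lambda^*=0$. Lemma \ref{lm:basic}(c) gives $\hl\to0$ and $n\hq_i=c_ne^{\hl X_i}$ with $c_n\to1$. Also $\hl>0$, because $\tg>P_nX$.

Let $I=\{i:\hl X_i>1\}$. For $i\notin I$ we have $n\hq_i\le3$, and $n\hq_i\to1$ uniformly over $X_i$ in a bounded set. Hence
\begin{equation}\label{eq:bulk}
\sum_{i\notin I}\hq_iX_i\to PX,\qquad
\sum_{i\notin I}\hq_i^2(1+X_i)^2\to0,\qquad
\sum_{i\in I}\hq_iX_i\to\Delta,
\end{equation}
where the last limit follows from the first and balance.

Let $i^*$ index the largest covariate, and put $G=\log X_{i^*}$ and $u_n=(2\log n)^{1/2}$. Then $G=u_n+o_p(1)$. Since $\hq_{i^*}\le1$, we have $\hl e^G\le2\log n$. Every $i\in I$ therefore satisfies $\log X_i\ge u_n-2\log\log n$. The expected number of such observations is at most $\exp(2u_n\log\log n)=n^{o(1)}$. By \eqref{eq:bulk}, $|I|e^G\hq_{i^*}\ge\Delta/2$, which forces $\hl e^G\ge(2/3)\log n=u_n^2/3$.

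Put $y_i=G-\log X_i$. Since $1-e^{-y}\ge\min(y,1)/2$,
\[
\hq_i/\hq_{i^*}\le\exp\{-u_n^2\min(y_i,1)/6\}.
\]
The terms with $i\in I$ and $y_i\ge1$ sum to at most $|I|n^{-1/3}\to0$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Given $G$, the bounds for $i\ne i^*$ with $y_i<1$ have expected sum at most
\[
\frac n{\Phi(G)}\int_0^1\phi(G-y)e^{-u_n^2y/6}\,dy
\le\frac{n\phi(G)}{\Phi(G)(u_n^2/6-G)}=O_p(u_n^{-1}).
\]
The last step uses $n\{1-\Phi(G)\}=O_p(1)$ and Mills' ratio.

Thus $\sum_{i\in I\setminus\{i^*\}}\hq_i=o_p(\hq_{i^*})$. Together with \eqref{eq:bulk}, this gives
\[
\hq_{i^*}X_{i^*}\to\Delta,\qquad \hq_{i^*}\to0,\qquad \sum_{i\ne i^*}\hq_i^2(1+X_i)^2\to0 .
\]
Let $\xi$ be one of
\[
U=2(2A-1)Y,\qquad U^\beta=2(2A-1)\{Y-E(Y\mid X)\},\qquad Y-E(Y\mid X).
\]
Each has conditional mean zero and conditional variance at most a constant times $(1+X)^2$. So $\sum_i\hq_i\xi_i=\hq_{i^*}\xi_{i^*}+o_p(1)$. The three limits follow, using \eqref{eq:aug} for the second and balance for the third. \qed

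\subsection{Proof of Proposition \ref{pr:bin}}

Let $p=\exp(-K^{1/2}/4)$. Let $P$ be the mixture of the uniform distribution, with weight $1-p$, and the point mass at $(1,\dots,1)$, with weight $p$. Put $S=K^{-1/2}\sum_jX_j$ and $w=\{1+\sign(S)/2\}/(1+p/2)$. The claims about $w$ and $\var_P(X)$ are immediate, and $QS\to(2\pi)^{-1/2}>1/3$.

The support is finite, so \eqref{eq:pop} is solvable. By symmetry and uniqueness, $w^*\propto e^{\ell S}$ for some $\ell$. Under the tilt by $\ell S$, the mean of $S$ is increasing in $\ell$ and equals
\[
(1-\alpha)K^{1/2}\tanh(\ell K^{-1/2})+\alpha K^{1/2},
\qquad
\frac\alpha{1-\alpha}=\frac{p\exp(\ell K^{1/2})}{(1-p)\cosh^K(\ell K^{-1/2})}.
\]
At $\ell=1/3$ this mean tends to infinity, so the solution has $\ell<1/3$ for large $K$. The first term is then at most $1/3$, and hence $\alpha K^{1/2}\ge QS-1/3$. The point $(1,\dots,1)$ has $P$-probability at most $2p$ and tilted probability at least $\alpha$. Thus $D^*\ge\alpha^2/(2p)$. \qed

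\section{Proof of Theorem \ref{th:imposs}}\label{s:imp}

\emph{Part (i).} For bounded $f$, take $Y(1)=\pi_Af(X)$ and $Y(0)=-(1-\pi_A)f(X)$, so that $U=\tau(X)=f(X)$. Consistency gives $\sum_iq_if(X_i)\to P(w^*f)$. With $f=\min(w^*,T)$, the Cauchy--Schwarz inequality gives
\[
n\|q\|^2\ge\frac{\{\sum_iq_if(X_i)\}^2}{P_nf^2}\to\frac{\{P(w^*f)\}^2}{Pf^2}\ge Pf^2 .
\]
The last term increases to $D^*$ as $T\to\infty$. The weights have the same law under $(P,Q)$ and $(P,Q^*)$.

\emph{Part (ii).} Fix $\mu=1/8$ and write $D^*(P)$ to show the dependence on $P$. Let $P'$ have compact support, mean below $\mu$, and $P'(X>\mu)>0$. We claim that
\begin{equation}\label{eq:atom}
D^*\{(1-p)P'+p\delta_t\}\to\infty\quad\text{as }p\to0,\text{ with }t=\log^2(1/p),
\end{equation}
where $\delta_t$ is the point mass at $t$. Let $\lambda_p$ be the tilt that gives mean $\mu$, and let $\alpha_p$ be the tilted mass at $t$. Then $D^*\ge\alpha_p^2/p$ for small $p$. If $D^*$ stayed bounded along a sequence $p\to0$, we would have $\alpha_pt\to0$. The tilt of $P'$ by $\lambda_p$ would then have mean tending to $\mu$, so $\lambda_p$ would have a finite positive limit. But then
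\[
\frac{\alpha_p}{1-\alpha_p}=\frac{pe^{\lambda_pt}}{(1-p)P'e^{\lambda_pX}}\to\infty,
\]
a contradiction. This proves \eqref{eq:atom}.

Suppose that a rule has property (a). Let $P_0$ be uniform on $[-1,1]$ and let $n_0=1$. Recursively, put $P_k=(1-p_k)P_{k-1}+p_k\delta_{t_k}$ with $t_k=\log^2(1/p_k)$. By \eqref{eq:atom}, we can choose $p_k$ so small that
\[
t_k>1,\qquad p_kt_k^k\le2^{-k-4},\qquad n_{k-1}p_k\le2^{-k-2},\qquad D^*(P_k)>k .
\]
The mean of $P_k$ is at most $1/16$, so the recursion can continue. By (a) and part (i), we can choose $n_k>n_{k-1}$ such that, under $P_k$ at sample size $n_k$, $\Pr(n_k\|q\|^2>k)\ge3/4$.

The distributions $P_k$ converge in total variation to a distribution $P$. It has finite moments of all orders and mean in $[0,1/16]$, and its uniform component has weight at least $15/16$. The laws of $n_k$ observations from $P$ and from $P_k$ differ in total variation by at most $n_k\sum_{j>k}p_j\le1/4$. Under $P$, therefore, $\Pr(n_k\|q\|^2>k)\ge1/2$ for all $k$.

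Finally, let $w(x)=1+cx1\{|x|\le1\}$. Then $Pw=1$, and some $c\in(0,2/5]$ gives $QX=1/8$. Let $Y(0)=Y(1)$ be an independent fair sign. All conditions in (b) hold, but by (F2), $n^{1/2}\htau(q)$ is not bounded in probability. \qed

\section{Proof of Theorem \ref{th:cert}}\label{s:cert}

\subsection{The certificate}

Let $f=\min(\hw h,n^{1/5})$. The sets $\{\hw h>u\}$ are half-spaces in $(g,\log h)$, and
\[
f=\int_0^{n^{1/5}}1\{\hw h>u\}\,du,\qquad f^2=\int_0^{n^{1/5}}2u\,1\{\hw h>u\}\,du .
\]
Apply (F3) to each sample. Since it is uniform over half-spaces, the dependence of $f$ on the data does not matter. We obtain $\widetilde D-Qf=O_p(n^{-3/10})$ and $(P_n-P)(f^2/h)=O_p(n^{-1/10})$. As $f^2/h\le\hw^2h$,
\begin{equation}\label{eq:f}
\widetilde D=P(wf)+o_p(1),\qquad P(f^2/h)\le\widehat D+o_p(1).
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{eq:cert}.

Let $D_h=P\{(w^*)^2h\}$ if \eqref{eq:pop} is solvable, and $D_h=\infty$ otherwise. Then $\widehat D\to D_h$. This follows from Theorem \ref{th:deff} and $h\ge1$ if $D^*=\infty$, and from \eqref{eq:unif2} if $D^*<\infty$.

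If $D_h=\infty$, then \eqref{eq:cert} gives $\widehat D/\widetilde D\to\infty$. So $\widehat\rho=0$ with probability tending to one. Put $\rho=0$ in this case.

If $D_h<\infty$, then \eqref{eq:unif2} holds and $P_n\{(\hw-w^*)^2h\}\to0$. On $B_T=\{|Z|\le T,h\le T\}$, we have $f\to w^*h$ uniformly. By \eqref{eq:f},
\[
P(wf1_{B_T^c})\le\{P(w^2h1_{B_T^c})\}^{1/2}\{D_h+o_p(1)\}^{1/2},
\]
which is small for large $T$. Hence $\widetilde D\to P(ww^*h)\in(0,\infty)$, and $\widehat\rho\to\rho=\psi\{D_h/P(ww^*h)\}$. If $\rho>0$, then $D_h\le(1+2\varepsilon)P(ww^*h)\le(1+2\varepsilon)(D_0D_h)^{1/2}$, so
\begin{equation}\label{eq:Dh}
D_h\le(1+2\varepsilon)^2D_0 .
\end{equation}
Under Model S we have $w^*=w$. Then $\widehat D/\widetilde D\to1$, and $\widehat\rho=1$ with probability tending to one.

\subsection{Minimum variance weights and parts (i) and (ii)}

Consider the convex, continuously differentiable functions
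\[
\Gamma(\theta)=P\frac{(\theta^\top\bZ)_+^2}{2h}-\theta^\top\iota,\qquad
\Gamma_n(\theta)=P_n\frac{(\theta^\top\bZ)_+^2}{2h}-\theta^\top(1,\zeta^\top)^\top .
\]
For $\theta\ne0$, either $P(\theta^\top\bZ>0)>0$, or $\theta^\top\iota=Q(\theta^\top\bZ)<0$ by Assumption \ref{a:mom}. So $\Gamma$ tends to infinity along every ray, and its set $\Theta$ of minimizers is nonempty and compact.

For $\theta\in\Theta$, the function $v_0=(\theta^\top\bZ)_+/h$ satisfies $P(v_0\bZ)=\iota$. Let $u\ge0$ satisfy $P(u\bZ)=\iota$ and $P(u^2h)<\infty$. Then $P(uv_0h)\ge P(u\,\theta^\top\bZ)=\theta^\top\iota=P(v_0^2h)$, so
\[
P(u^2h)\ge P(v_0^2h)+P\{(u-v_0)^2h\}.
\]
Taking $u=w$ gives $P(v_0^2h)\le D_0$. The inequality also shows that all $\theta\in\Theta$ give the same $v_0$ almost surely. By continuity in $\theta$, one null set serves for all of $\Theta$.

Pointwise convergence in probability of convex functions is locally uniform. Hence, with probability tending to one, $\Gamma_n$ has a minimizer $\widehat\theta$, and $\operatorname{dist}(\widehat\theta,\Theta)\to0$. The preceding argument with $P_n$ in place of $P$ shows that $n\qM_i=(\widehat\theta^\top\bZ_i)_+/h(X_i)$. Therefore
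\[
\frac1n\sum_i\{n\qM_i-v_0(X_i)\}^2h(X_i)\le\operatorname{dist}(\widehat\theta,\Theta)^2P_n|\bZ|^2\to0 .
\]
Parts (i) and (ii) follow with $v=\rho w^*+(1-\rho)v_0$, by \eqref{eq:Dh} and the triangle inequality.

\subsection{Asymptotic normality and efficiency}

Let $\xi=U-\tau_0-\gamma^\top Z$. We show that under either model
\begin{equation}\label{eq:lin}
\htau(\qC)-\tau_0=P_n(v\xi)+\gamma^\top\zeta+o_p(n^{-1/2}).
\end{equation}
Since $E(v^2\xi^2)<\infty$ and the two samples are independent, the normal limit then follows.

Under Model O, $\xi=U-\tau(X)$. Given all covariates, $n^{1/2}\sum_i\{\qC_i-v(X_i)/n\}\xi_i$ has mean zero, and its variance tends to zero by (i) and Assumption \ref{a:var}. Thus \eqref{eq:O} gives \eqref{eq:lin}.

Under Model S, we may take $\qC=\hq$. The definition of $\gamma$ gives $E(w\xi\bZ)=0$. Let $d=\hl-\lambda^*$. Since $P(w^2|Z|^2)<\infty$, the bound preceding \eqref{eq:unif} gives $d=O_p(n^{-1/2})$. By balance,
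\[
\htau(\hq)-\tau_0=\gamma^\top\zeta+\frac{P_n(we^{d^\top Z}\xi)}{P_n(we^{d^\top Z})}.
\]
As $|d|M_n\to0$, the denominator tends to one. The numerator equals
\[
P_n(w\xi)+d^\top P_n(w\xi Z)+o_p(|d|)P_n(w|\xi||Z|)=P_n(w\xi)+o_p(n^{-1/2}).
\]
This proves \eqref{eq:lin}.

The remainder in \eqref{eq:aug} is $o_p(n^{-1/2})$ for $q=\qC$, so the same proof covers the augmented estimator. If the arm means $\mu_0$ and $\mu_1$ are affine in $g$, then
\[
U^\beta-\tau_0-\gamma^\top Z=\frac{A\{Y-\mu_1(X)\}}{\pi_A}-\frac{(1-A)\{Y-\mu_0(X)\}}{1-\pi_A}.
\]
With $v=w$, this gives (iv).

\subsection{Variance estimation}

Let $\widehat\xi_i$ be the residual in $\widehat V$. Then $|\widehat\xi_i-\xi_i|\le r_n|\bZ_i|$, where $r_n=O_p(n^{-1/2}+|\widehat\gamma-\gamma|)$. The weighted Gram matrix in the definition of $\widehat\gamma$ converges to $P\{(\rho w^*+1-\rho)\bZ\bZ^\top\}$, which is finite and nonsingular.

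Under Model S, \eqref{eq:unif2} and the law of large numbers give
\[
\widehat\gamma\to\gamma,\qquad n\sum_i\hq_i^2|\bZ_i|^2=O_p(1),\qquad n\sum_i\hq_i^2\xi_i^2\to E(w^2\xi^2).
\]
Hence $\widehat V\to V$.

Under Model O, $P_n(\bZ\xi)=O_p(n^{-1/2})$. The conditional second moment of $\widehat\rho\sum_i\hq_i\bZ_i\xi_i$ is at most $CM_n^2\widehat\rho^{\,2}\widehat D/n=o_p(n^{-1/2})$. So $\widehat\gamma-\gamma=o_p(n^{-1/4})$ and $\max_i|\widehat\xi_i-\xi_i|\to0$. Part (i) and the conditional Markov inequality give $n^{-1}\sum_i\{n\qC_i-v(X_i)\}^2\xi_i^2\to0$. Since $n\|\qC\|^2=O_p(1)$, we again obtain $\widehat V\to V$.

For the augmented estimator, replacing $\beta$ by $\widehat\beta$ changes the $i$th response by at most $O_p(n^{-1/2})|\bZ_i|$, uniformly in $i$, and changes $\widehat\gamma$ by $O_p(n^{-1/2})$. Both changes are absorbed in $r_n$. \qed

\end{document}
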